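\documentclass[a4paper]{article}
\usepackage{latexsym}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\Proof}{\noindent{\bf Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{A short proof of the Brouwer--Fiol theorem\\
on half-antipodal distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distance-regular graph of diameter $d$ is half antipodal when its
distance-$d$ graph has just one distinct negative eigenvalue.
Brouwer and Fiol characterized these graphs by means of an intersection
array of half the length, which for even $d$ involves a parameter $z$
with $0<z\le 1$. We obtain their result in full by looking at the lowest
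terms of a single equation in the Bose-Mesner algebra.
\end{abstract}

\bigskip
Throughout, $\Gamma$ is a distance-regular graph with diameter $d\ge2$,
intersection array $\{b_0,\ldots,b_{d-1};\,c_1,\ldots,c_d\}$ and
eigenvalues $k=\theta_0>\theta_1>\cdots>\theta_d$.
Write $A_i$ for its distance-$i$ matrix, put $A=A_1$, and let $P_{id}$ be
the eigenvalue of $A_d$ on the $\theta_i$-eigenspace of $A$.
One calls $\Gamma$ {\em half antipodal} when $P_{id}$ is the same for all
odd $i$. The main result of Brouwer and Fiol \cite{BF}, stated below as
Theorems \ref{odd} and \ref{even}, characterizes this property in terms of
$\theta_0,\theta_2,\theta_4,\ldots$\,.
Our proof starts from the remark that $\Gamma$ is half antipodal precisely
when
$$
A_dF=\tau F,\qquad\mbox{where}\quad
F=\prod_{j\ \rm even}(A-\theta_jI)\quad\mbox{and}\quad\tau=P_{1d}.
$$
Expand both sides in the $A_i$. The place where the expansion begins gives
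the characterization, and its first two coefficients give the two bounds
on the parameter $z$ of Theorem \ref{even}.

\medskip
We assume only the following basic facts (\cite{BCN}, \S\S2.1, 4.1).
The $A_i$ form a basis of the algebra ${\cal A}$ of real polynomials in $A$,
and $A_iA_j=\sum_hp^h_{ij}A_h$. In particular,
\begin{equation}\label{rec}
AA_i=b_{i-1}A_{i-1}+a_iA_i+c_{i+1}A_{i+1},
\end{equation}
where $a_i=k-b_i-c_i$ and terms with an index out of range are dropped.
With $k_i$ the row sum of $A_i$, one has $k_hp^h_{ji}=k_ip^i_{jh}$.
So the matrices $U_i=A_i/k_i$ satisfy
\begin{equation}\label{prod}
A_jU_i=\sum_h p^i_{jh}U_h .
\end{equation}
Taking $j=1$ shows that $U_i=u_i(A)$, where the polynomials $u_i$ are given
by $u_0=1$ and $xu_i=c_iu_{i-1}+a_iu_i+b_iu_{i+1}$ $(0\le i<d)$.
Here $\deg u_i=i$ and $u_i(k)=1$.

\medskip
For nonzero $M=\sum_i\alpha_iA_i$, let the {\em order} $\ord M$ be the least
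$i$ with $\alpha_i\ne0$, and call $\alpha_iA_i$ for this $i$ the
{\em lowest term} of $M$. Put $\ord 0=\infty$.
The following is immediate from \eqref{rec}.

\begin{Proposition}\label{lower}
If $M$ has lowest term $\alpha A_i$ with $i\ge1$, and $\theta$ is real, then
$(A-\theta I)M$ has lowest term $\alpha b_{i-1}A_{i-1}$. \qed
\end{Proposition}

Thus each linear factor lowers a positive order by exactly one.
This is the familiar triangularity argument for metric schemes; compare the
width bound of Brouwer, Godsil, Koolen and Martin \cite{BGKM} and the zero
intervals of Suda \cite{S}.
A first consequence is the well-known sign of $P_{id}$.

\begin{Corollary}\label{sign}
$(-1)^iP_{id}>0$ for $0\le i\le d$.
\end{Corollary}
\Proof
The lowest term of $A_d\prod_{j\ne i}(A-\theta_jI)$ is a positive multiple
of $I$, so this matrix has positive trace. Its only possible nonzero
eigenvalue is $P_{id}\prod_{j\ne i}(\theta_i-\theta_j)$, and exactly $i$ of
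the differences $\theta_i-\theta_j$ are negative.
\qed

\begin{Proposition}\label{crit}
Let $h\in H\subseteq\{0,\ldots,d\}$. Put $\tau=P_{hd}$ and
$F=\prod_{j\notin H}(A-\theta_jI)$. Then each of the following conditions
implies the other two.

(i) $P_{id}=\tau$ for all $i\in H$.

(ii) $A_dF=\tau F$.

(iii) $\ord F\ge|H|-1$.
\end{Proposition}
\Proof
The matrix $G=A_dF-\tau F$ acts on the $\theta_i$-eigenspace of $A$ as the
scalar $(P_{id}-\tau)\prod_{j\notin H}(\theta_i-\theta_j)$.
Hence (i) and (ii) both say that $G=0$.

Put $t=|H|-1$. As $F$ has $d-t$ linear factors, $\ord A_dF=t$ by
Proposition~\ref{lower}. Since $\tau\ne0$, (ii) implies (iii).
Conversely, (iii) gives $\ord G\ge t$. The product of the $t$ factors
$A-\theta_iI$ with $i\in H\setminus\{h\}$ annihilates $G$, and by
Proposition~\ref{lower} it annihilates no nonzero matrix of order at least
$t$. So $G=0$.
\qed

The equivalence of (i) and (iii) is due to Brouwer and Fiol. They take the
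trace of the matrix in Corollary \ref{sign} to get a formula for the
multiplicities, settle the case $|H|=2$, use induction on $|H|$, and
translate the resulting moment conditions back to ${\cal A}$.
Going through (ii) shortens this, and (ii) is also what will determine $z$.

\subsection*{The half array}
Let $e=\lfloor d/2\rfloor$, so that $1\le e<d$. For real $z$, the eigenvalues
of the array $\{b_0,\ldots,b_{e-1};\,c_1,\ldots,c_{e-1},c_e+zb_e\}$ are those
of the tridiagonal matrix with these off-diagonal entries and with row sums
$k$, namely
$$
L_z=\left(\begin{array}{ccccc}
a_0 & b_0 \\
c_1 & a_1 & b_1 \\
 & \ddots & \ddots & \ddots \\
 & & c_{e-1} & a_{e-1} & b_{e-1} \\
 & & & c_e+zb_e & a_e+(1-z)b_e
\end{array}\right).
$$
For $i\le e$ the leading $i\times i$ minor of $xI-L_z$ equals
$b_0\cdots b_{i-1}u_i$, since both sequences start with $1,x$ and satisfy
$D_{i+1}=(x-a_i)D_i-b_{i-1}c_iD_{i-1}$.
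Expansion along the last row now gives
\begin{equation}\label{char}
\det(xI-L_z)=b_0\cdots b_e\,\bigl(u_{e+1}-(1-z)u_e-zu_{e-1}\bigr).
\end{equation}
A linear combination of the $u_i$ vanishes at $k$ exactly when its
coefficients sum to zero. So, as $z$ varies, \eqref{char} runs through all
monic polynomials of degree $e+1$ that lie in the span of
$u_{e-1},u_e,u_{e+1}$ and vanish at $k$.

\subsection*{The half-antipodal case}
Take for $H$ the set of odd indices, and $h=1$. Then $|H|=d-e$ and
$\tau=P_{1d}<0$. Moreover $F=f(A)$, where
$f=(x-\theta_0)(x-\theta_2)\cdots(x-\theta_{2e})$ is monic of degree
$e+1\le d$ and vanishes at $k$. The coefficient of $U_i$ in $F$ is that of
$u_i$ in $f$.

\begin{Theorem}[Brouwer and Fiol]\label{odd}
Let $d=2e+1$. Then $\Gamma$ is half antipodal if and only if the array
$\{b_0,\ldots,b_{e-1};\,c_1,\ldots,c_e\}$ has eigenvalues
$\theta_0,\theta_2,\ldots,\theta_{2e}$.
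\end{Theorem}
\Proof
By Proposition \ref{crit}, $\Gamma$ is half antipodal if and only if
$\ord F\ge e$, that is, $f$ lies in the span of $u_e,u_{e+1}$.
By \eqref{char} this means that $f=\det(xI-L_0)$.
\qed

(For the excluded diameter $d=1$ both conditions hold trivially.)

\begin{Theorem}[Brouwer and Fiol]\label{even}
Let $d=2e$. Then $\Gamma$ is half antipodal if and only if, for some real
$z$, the array $\{b_0,\ldots,b_{e-1};\,c_1,\ldots,c_{e-1},c_e+zb_e\}$ has
eigenvalues $\theta_0,\theta_2,\ldots,\theta_{2e}$. Such a $z$ is the unique
solution of
$$
\sum_{i=0}^e\theta_{2i}=\sum_{i=0}^ea_i+(1-z)b_e .
$$
It satisfies $0<z\le1$, and equals $1$ when $\Gamma$ is antipodal or
bipartite.
\end{Theorem}
\Proof
By Proposition \ref{crit}, $\Gamma$ is half antipodal if and only if
$\ord F\ge e-1$. By \eqref{char} this means that $f=\det(xI-L_z)$ for some
$z$. Suppose that this holds. Both sides of the displayed equation equal
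$\tr L_z$, and the equation determines $z$ because $b_e>0$.

By \eqref{char}, the equation $A_dF=\tau F$ reads
$$
A_d\bigl(U_{e+1}-(1-z)U_e-zU_{e-1}\bigr)
=\tau\bigl(U_{e+1}-(1-z)U_e-zU_{e-1}\bigr).
$$
Compare the coefficients of $U_{e-1}$ and of $U_e$, using \eqref{prod} and
the triangle inequality ($p^i_{dj}=0$ for $i+j<d$). We get
$p^{e+1}_{d,e-1}=-\tau z$ and $p^{e+1}_{de}-(1-z)p^e_{de}=-\tau(1-z)$.
Since $\tau<0$, this says that
\begin{equation}\label{z}
z=\frac{p^{e+1}_{d,e-1}}{-\tau},\qquad
1-z=\frac{p^{e+1}_{de}}{p^e_{de}-\tau},
\end{equation}
with positive denominators. A geodesic of length $d$ shows that
$p^{e+1}_{d,e-1}>0$. Hence $0<z\le1$.

If $z<1$, then $p^{e+1}_{de}>0$, so there are vertices $v,w,y$ with
$d(v,y)=2e$, $d(v,w)=e$ and $d(w,y)=e+1$. These distances have odd sum, so
$\Gamma$ is not bipartite. As $b_i>0$ for $i<d$, we can walk from $w$ in
$e-1$ steps to a vertex $v'$ with $d(v',y)=d$. Now $v$ and $v'$ both have
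distance $d$ to $y$, while $1\le d(v,v')\le d-1$ by the triangle inequality.
So $\Gamma$ is not antipodal either.
\qed

The only earlier proof that we know of is the one in \cite{BF}, where the
assertions on the value of $z$ take four separate arguments.
There $z>0$ comes from the sign changes of the standard sequence of
$\theta_d$. For $z\le1$ a second tridiagonal matrix is built from the other
half of the intersection array and shown to be cospectral with $L_z$, and the
two traces are compared by means of the inequality
$a_1+\cdots+a_{e-1}\le a_{e+1}+\cdots+a_d$, which in turn follows from
$p^{e+1}_{de}\ge0$ and the evaluation of this number in \cite{BCN}, 4.1.7.
The antipodal case uses the parameters of antipodal covers, and the bipartite
case the symmetry of the spectrum.
Here all four assertions come from \eqref{z}, and no intersection number has
to be evaluated. We also see from \eqref{z} that $z=1$ forces
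$p^{e+1}_{de}=0$, another result of \cite{BF}.
A different characterization of half-antipodal graphs, in the spirit of the
spectral excess theorem, was given by Fiol~\cite{F}.

\medskip
The table illustrates \eqref{z} for the examples of diameter 4 listed in
\cite{BF}.

\begin{center}
\begin{tabular}{lccccc}
name & $\tau$ & $p^3_{41}$ & $p^2_{42}$ & $p^3_{42}$ & $z$ \\
\hline
Coxeter graph & $-2$ & $1$ & $2$ & $2$ & $1/2$ \\
$M_{22}$ graph & $-8$ & $4$ & $16$ & $12$ & $1/2$ \\
Unital graph & $-6$ & $3$ & $18$ & $12$ & $1/2$ \\
${\rm GO}(s,t)$ & $-s^2t$ & $st$ & $s^2t^2$ & $st(s-1)(t+1)$ & $1/s$
\end{tabular}
\end{center}

\subsection*{Variations}
For arbitrary nonempty $H$, put $r=d+1-|H|$ and write
$F=b_0\cdots b_{r-1}\sum_{i=0}^r\alpha_iU_i$, so that $\alpha_r=1$.
If $\Gamma$ has $n$ vertices, then $\tr A_iU_j=n\delta_{ij}$, and therefore
$\alpha_i=\tr(A_iF)/(nb_0\cdots b_{r-1})$.
By Proposition \ref{crit}, $P_{id}$ is constant on $H$ if and only if
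$\alpha_i=0$ for all $i<|H|-1$. This is the last theorem of \cite{BF}.

\subsubsection*{\boldmath$H=\{2,4,\ldots,d\}$}
Here $d=2e$, and once more $|H|=e$ and $0\notin H$. As in Theorem \ref{even},
$P_{id}$ is constant on $H$ if and only if the $\theta_j$ with $j\notin H$
are the eigenvalues of some $L_z$, and then $p^{e+1}_{d,e-1}=-\tau z$.
Brouwer and Fiol obtain $z\le1$ in this case and leave the sign of $z$
undecided. Since now $\tau=P_{2d}>0$, in fact $z<0$.

For instance, the Odd graph $O_5$ has $\tau=6$ and $p^3_{41}=3$, so that
$z=-1/2$, in agreement with the half array $\{5,4;\,1,-1\}$ found in
\cite{BF}.

\end{document}
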